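\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bl}{\underline{b}}
\newcommand{\bu}{\overline{b}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Steady hydrodynamic model of semiconductors with sonic boundary:\\
a short proof through the momentum flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Mei, Zhang and Zhang classified the steady subsonic, supersonic and transonic solutions of the isothermal Euler--Poisson equations for semiconductors with sonic boundary, for both subsonic and supersonic doping profiles. We give a short, self-contained proof of their two main theorems. We take the momentum flux as the unknown and prescribe the point where the flow changes type. The degeneracy at the boundary and the jump conditions then disappear, and every kind of solution is a fixed point of one explicit compact operator. No approximate equation, shooting argument or phase-plane analysis is needed. The proof also removes the assumption that the doping profile is nearly constant, and it enlarges the ranges in which no solution exists.

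\medskip
\noindent\textbf{Keywords}: Euler--Poisson equations, semiconductors, sonic boundary, transonic shocks, $C^1$ transonic solutions, Schauder's theorem.

\smallskip
\noindent\textbf{AMS Subject Classification}: 35Q35, 34B15, 76H05, 35J70.
\end{abstract}

\tableofcontents

\section{Introduction}

In Bl{\o}tekj{\ae}r's hydrodynamic model \cite{B}, the electrons in a semiconductor form a charged gas. Its density $\rho$, its velocity $u$ and the electric field $E$ obey the Euler--Poisson equations
\[
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P(\rho))_x=\rho E-\frac{\rho u}{\tau},\qquad E_x=\rho-b(x),
\]
where $\tau>0$ is the relaxation time and $b>0$ is the doping profile. We study isothermal steady states on $[0,1]$, normalized as in \cite{LMZZ} by $P(\rho)=\rho$ and $\rho u=1$. The flow is then subsonic where $\rho>1$ and supersonic where $\rho<1$. With sonic boundary values the problem reads
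\begin{equation}\label{EP}
\Big(\rho+\frac1\rho\Big)_x=\rho E-\frac1\tau,\qquad E_x=\rho-b(x),\qquad \rho(0)=\rho(1)=1.
\end{equation}
The coefficient $1-\rho^{-2}$ of $\rho_x$ vanishes at both ends. We assume $b\in L^\infty(0,1)$ and write $\bl$ and $\bu$ for its essential infimum and supremum. The notions of solution are those of \cite{LMZZ}.

\begin{definition}\label{def1}
An \emph{interior subsonic} (resp.\ \emph{supersonic}) solution of \eqref{EP} is a function $\rho\ge1$ (resp.\ $0<\rho\le1$) such that $(\rho-1)^2\in H^1_0(0,1)$ and the field
\[
E=\frac{\rho+1}{2\rho^3}\big((\rho-1)^2\big)_x+\frac1{\tau\rho}
\]
satisfies $E_x=\rho-b$ weakly.
\end{definition}

\begin{definition}\label{def2}
Let $x_0\in(0,1)$. Suppose that $(\rho,E)$ solves \eqref{EP} on each side of $x_0$, with $0<\rho\le1$ on $[0,x_0)$ and $\rho\ge1$ on $(x_0,1]$, and that $\rho$ is continuous on each side with positive limits $\rho_l=\rho(x_0^-)$ and $\rho_r=\rho(x_0^+)$. We call it a \emph{$C^1$ transonic solution} if $\rho\in C^1(0,1)$. We call it a \emph{transonic shock solution} if the entropy and Rankine--Hugoniot conditions hold:
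\begin{equation}\label{RH}
\rho_l<1<\rho_r,\qquad \rho_l+\frac1{\rho_l}=\rho_r+\frac1{\rho_r},\qquad E(x_0^-)=E(x_0^+).
\end{equation}
\end{definition}

For non-sonic boundary data, subsonic steady states go back to Degond and Markowich \cite{DM}, and supersonic ones to Peng and Violet \cite{PV}. Transonic shocks were obtained in the phase plane by Ascher, Markowich, Pietra and Schmeiser \cite{AMPS} and by Rosini \cite{R}, and through vanishing viscosity by Gamba \cite{G}. The case $\tau=\infty$ was analyzed in \cite{LX,LRXX}.

The sonic problem \eqref{EP} was solved by Li, Mei, Zhang and Zhang \cite{LMZZ}, with a separate construction for each kind of solution. Subsonic and supersonic solutions are limits of two families of nondegenerate problems. Shocks come from a seven-step shooting and perturbation argument followed by another limit. The $C^1$ transonic solutions come from eight phase-plane lemmas, which involve third derivatives of the trajectories and Cardano's formula. Later papers treat transonic doping \cite{CMZZ20}, smooth transonic states \cite{WMZZ}, radial transonic flows \cite{CMZZ22}, structural stability \cite{FHM,FMZ} and optimal regularity \cite{SLi}. We know of no short proof of the classification in this literature.

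Our purpose is to give one. The momentum flux $\rho+1/\rho$ is Lipschitz at sonic points and across shocks, and it determines $\rho$ once we know on which side of $x_0$ we are. So we prescribe $x_0\in[0,1]$ and solve for the flux by Schauder's theorem. The choices $x_0=0$ and $x_0=1$ give the subsonic and supersonic solutions, and every other choice gives a transonic one. It remains to decide whether the density jumps at $x_0$. A Green's function estimate shows that it does for large $\tau$, and a Riccati equation shows that it does not for small $\tau$.

The two theorems below contain Theorems 1.1 and 1.2 of \cite{LMZZ}. We write $f\asymp g$ when $f/g$ lies between two positive constants.

\begin{theorem}[Subsonic doping profile]\label{main1}
Let $\bl>1$.
\begin{enumerate}
\item Problem \eqref{EP} has exactly one interior subsonic solution. It lies in $C^{1/2}[0,1]\times H^1(0,1)$ and satisfies
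\begin{equation}\label{bounds}
1+m\sin\pi x\le\rho\le\bu
\end{equation}
for some $m=m(\tau,\bl)\in(0,\bu-1)$, together with
\begin{equation}\label{right}
\rho-1\asymp(1-x)^{1/2},\qquad -\rho_x\asymp(1-x)^{-1/2}\qquad\text{near }x=1.
\end{equation}
\item There is an interior supersonic solution. Every such solution lies in $C^{1/2}[0,1]\times H^1(0,1)$ and satisfies
\begin{equation}\label{left}
1-\rho\asymp x^{1/2},\qquad -\rho_x\asymp x^{-1/2}\qquad\text{near }x=0.
\end{equation}
It has a single critical point $z_0$, with $\rho_x<0$ on $(0,z_0)$ and $\rho_x>0$ on $(z_0,1)$.
\item Let $B\ge\bu$. There are $\eps,\eta>0$, depending only on $\bl$ and $B$, with the following property. If $\tau\ge1/\eps$, then for each $\rho_l\in(1-\eta,1)$ there is exactly one transonic shock solution with left state $\rho_l$ and $x_0\ge1-\eps$. Infinitely many jump locations $x_0$ occur.
\item If $\tau<1/(\bu+1)$, there is no transonic shock solution. If moreover $b$ is continuous, for instance constant, then each $x_0\in(0,1)$ is the only interior sonic point of some $C^1$ transonic solution. In particular there are infinitely many such solutions.
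\end{enumerate}
\end{theorem}

\begin{theorem}[Supersonic doping profile]\label{main2}
Let $0<b\le\bu\le1$. Disregard the sonic state $\rho\equiv1$, which is a solution only when $b\equiv1$.
\begin{enumerate}
\item There is no interior subsonic solution.
\item There is no interior supersonic or transonic solution if $\bu<2\sqrt6-4\approx0.899$.
\item There is no interior supersonic or transonic solution if $\tau\bu\le1$.
\end{enumerate}
Furthermore, there are absolute constants $\eps,\delta,\eta>0$ such that the following hold when $\bl\ge1-\eps$ and $\tau\ge1/\eps$.
\begin{enumerate}\setcounter{enumi}{3}
\item There is an interior supersonic solution with $\rho\in C^{1/2}[0,1]$ that satisfies \eqref{left}.
\item For each $\rho_l\in(1-\eta,1)$ there is exactly one transonic shock solution with left state $\rho_l$ such that $x_0\ge1-\eps$ and $(\rho-1)^2/\rho\ge\delta x(1-x)$. Infinitely many jump locations $x_0$ occur.
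\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{LMZZ}, Part 3 of Theorem \ref{main1} also assumes that $\bu-\bl$ is small, and Part 4 assumes that $b$ is constant. Continuous profiles are allowed in the radial result \cite{CMZZ22}. Parts 2 and 3 of Theorem \ref{main2} are proved in \cite{LMZZ} for $\bu(1+\sqrt{2\bu})<1$, that is $\bu<1/2$, and for $\tau<1/3$.
\end{remark}

\begin{remark}
The statements in \cite{LMZZ} say that $\rho_l$ determines $x_0$ uniquely. In the proof there, $x_0$ is defined as the last point at which a supersonic branch takes the value $\rho_l$. We prove that $\rho_l$ determines the whole solution within the stated classes. Uniqueness among all shock solutions is false, as Section \ref{sec4} shows.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Lemma \ref{comp} is the uniqueness argument of \cite{LMZZ}, recast as a comparison principle. The barrier $1+m\sin\pi x$, the sign argument for $E(1)-1/\tau$ and the idea of excluding shocks by a barrier curve also come from \cite{LMZZ}. The quotient $v$ in Section \ref{smooth} is, up to a factor $\rho$, one used in \cite{FMZ,FHM}. The variable $W$ in Lemma \ref{uniq} is the usual enthalpy-type variable, see \cite{SLi}. The invariant set and the scaling argument in Section \ref{shock} follow Krasnosel'skii's method for concave operators \cite{K}. No result of these works is assumed.
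\end{remark}

Beyond calculus and the Arzel\`a--Ascoli theorem, we use only Schauder's theorem \cite[Corollary 11.2]{GT}: \emph{a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact.}

Section \ref{sec2} sets up the fixed point problem and proves Theorem \ref{main1}. Section \ref{sec3} proves Theorem \ref{main2}, and Section \ref{sec4} collects some remarks.

\section{The case of subsonic doping profile}\label{sec2}

We begin with a reformulation that is valid for every positive $b\in L^\infty(0,1)$. Put $\alpha=1/\tau$ and
\[
M=\rho+\frac1\rho-2=\frac{(\rho-1)^2}{\rho}.
\]
The densities with a given flux $M\ge0$ are $R(M)$ and $1/R(M)$, where
\[
R(M)=1+\frac M2+\sqrt{M+\frac{M^2}4}\ \in[1,M+2].
\]
The function $R$ is increasing, smooth for $M>0$, and $\frac12$-H\"older on bounded intervals.

\begin{definition}
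A \emph{flow with transition point $x_0\in[0,1]$} is a pair of Lipschitz functions $M\ge0$ and $E$ on $[0,1]$ such that
\begin{equation}\label{sys}
M'=\rho E-\alpha,\qquad E'=\rho-b,\qquad M(0)=M(1)=0,
\end{equation}
where $\rho=1/R(M)$ on $(0,x_0)$ and $\rho=R(M)$ on $(x_0,1)$.
\end{definition}

On either branch, $M$ is a $C^1$ function of $(\rho-1)^2$ with derivative $(\rho+1)/(2\rho^2)>0$. Hence the interior subsonic and supersonic solutions are exactly the flows with $x_0=0$ and $x_0=1$, and they lie in $C^{1/2}[0,1]\times H^1(0,1)$. The equalities in \eqref{RH} say that $M$ and $E$ are continuous. Hence the shock solutions are exactly the flows with $M(x_0)>0$. The $C^1$ transonic solutions are the flows with $0<x_0<1$ and $\rho\in C^1(0,1)$.

The flux of a flow is $C^1$ on $[0,x_0]$ and on $[x_0,1]$. At a zero of $M$ we have $\rho=1$ and $M'=E-\alpha$. Since $M\ge0$, it follows that
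\begin{equation}\label{signs}
E(0)\ge\alpha\ge E(1),\qquad E(z)=\alpha\ \text{ at every zero $z\in(0,1)$ of $M$}.
\end{equation}
Where $M>0$ and $x\ne x_0$, the density is $C^1$, with $|\rho-1|=\sqrt{\rho M}$ and $\rho'=\rho^2M'/(\rho^2-1)$. These formulas give \eqref{left} if $x_0>0$ and $M'(0)>0$. They give \eqref{right} if $x_0<1$ and $M'(1)<0$.

We now define the operator. Fix $B\ge\bu$, and put $K=(1+\alpha+B)^2$ and $L=K+2$. Given $M\in C[0,1]$ and $x_0\in[0,1]$, let $\widehat M=\min\{\max\{M,0\},K\}$. Set $\rho=1/R(\widehat M)$ on $(0,x_0)$ and $\rho=R(\widehat M)$ on $(x_0,1)$, so that $1/L\le\rho\le L$. The linear problem
\begin{equation}\label{lin}
N'=\rho E-\alpha,\qquad E'=\rho-b,\qquad N(0)=N(1)=0
\end{equation}
has a unique solution, because the condition $\int_0^1\rho E=\alpha$ fixes the free constant in $E$. Define $\T(M,x_0)=N$.

\begin{lemma}\label{op}
The map $\T:C[0,1]\times[0,1]\to C[0,1]$ is continuous and has relatively compact range. A function $M\ge0$ is the flux of a flow with transition point $x_0$ if and only if $M=\T(M,x_0)$.
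\end{lemma}

\begin{proof}
The density depends continuously on $(M,x_0)$ in $L^1$, so $E$ and $N$ do so uniformly. The bounds on $\rho$ bound $E$ and $N'$ in terms of $\alpha$ and $B$, which gives compactness.

Let $M\ge0$ be either the flux of a flow or a fixed point. In both cases \eqref{sys} holds with a positive density that tends to $1$ at the endpoints, so $E(0)\ge\alpha\ge E(1)$. Therefore
\[
\int_0^1\rho=\int_0^1b+E(1)-E(0)\le\bu,\qquad E(x)=E(1)+\int_x^1(b-\rho)\le\alpha+\bu .
\]
Thus $M(x)\le\int_0^x\rho E\le\bu(\alpha+\bu)<K$. So $\widehat M=M$, and the two notions agree.
\end{proof}

\begin{proposition}\label{exist}
Let $\bl>1$, $\tau>0$ and $x_0\in[0,1]$. Then $\T(\cdot,x_0)$ has a fixed point, and each fixed point is the flux of a flow. Every flow with transition point $x_0$ has $M>0$ on $(0,1)\setminus\{x_0\}$. Moreover $M'(0)>0$ if $x_0>0$, and $M'(1)<0$ if $x_0<1$.
\end{proposition}

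\begin{proof}
Schauder's theorem gives a fixed point $M$. On a component of $\{M<0\}$ we would have $\rho=1$ and $M''=1-b<0$. This is impossible, since $M$ vanishes at both ends of the component. So $M\ge0$, and Lemma \ref{op} applies.

Now let $z$ be a zero of the flux of a flow. Near $z$ we have $E'=\rho-b<0$. If $z<x_0$ and $E(z)\le\alpha$, then $E<\alpha$ and $\rho\le1$ just to the right of $z$. So $M'<0$ there, which contradicts $M\ge0$. If $z>x_0$ and $E(z)\ge\alpha$, then likewise $M'>0$ just to the left of $z$, again a contradiction. Together with \eqref{signs}, this proves the remaining claims.
\end{proof}

\subsection{The interior subsonic solution}

\begin{theorem}\label{sub}
If $\bl>1$, there is exactly one flow with $x_0=0$. It satisfies \eqref{bounds} and \eqref{right}.
\end{theorem}

\begin{lemma}[Comparison]\label{comp}
For $i=1,2$, let $\rho_i\ge1$ have flux $M_i\in C^1[0,1]$, and let $E_i$ be Lipschitz with $M_i'=\rho_iE_i-\alpha$. If $E_1'-\rho_1\ge E_2'-\rho_2$ a.e., and $\rho_1\le\rho_2$ at $0$ and $1$, then $\rho_1\le\rho_2$ on $[0,1]$.
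\end{lemma}

\begin{proof}
Let $(p,q)$ be a component of $\{\rho_1>\rho_2\}$. Then $M_1-M_2$ is positive on $(p,q)$ and vanishes at both ends, where its derivative equals $\rho_1(E_1-E_2)$. Hence $E_1-E_2$ is nonnegative at $p$ and nonpositive at $q$. But $(E_1-E_2)'\ge\rho_1-\rho_2>0$ on $(p,q)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Proposition \ref{exist} gives existence and \eqref{right}, and Lemma \ref{comp} gives uniqueness. Comparison with the constant pair $(\bu,\alpha/\bu)$ gives $\rho\le\bu$. For the lower bound, take
\[
\rho_1=1+m\sin\pi x,\qquad E_1=\frac\alpha{\rho_1}+\Big(\frac1{\rho_1}-\frac1{\rho_1^3}\Big)\rho_1'.
\]
For $0<m\le1$ we have $|E_1'|\le C(\tau)m$. So $E_1'-\rho_1\ge-\bl\ge E'-\rho$ once $(C(\tau)+1)m<\bl-1$, and the lemma gives $\rho_1\le\rho$.
\end{proof}

\subsection{Interior supersonic solutions}

\begin{theorem}\label{sup}
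If $\bl>1$, there is a flow with $x_0=1$. Every such flow satisfies \eqref{left}, and its density has exactly one critical point in $(0,1)$, a minimum.
\end{theorem}

\begin{proof}
Proposition \ref{exist} gives existence, \eqref{left}, and $\rho<1$ on $(0,1)$. Let $\rho'(z)=0$. The function $M'/\rho=E-\alpha/\rho$ vanishes at $z$, and $1/\rho$ has derivative zero there. Hence
\[
\frac{M'(x)}{\rho(x)}=\int_z^x(\rho-b)+o(|x-z|).
\]
Since $\rho-b\le1-\bl<0$, the derivative $M'$ changes sign from positive to negative at $z$. So every critical point of $\rho$ is a strict local minimum. There cannot be two, since a local maximum would lie between them.
\end{proof}

\subsection{Transonic solutions with shocks}\label{shock}

The next theorem covers both kinds of doping and will be used again in Section \ref{sec3}. Write $\omega(x)=x(1-x)$ and $I=[1-\eps,1]$.

\begin{theorem}\label{large}
Let $B\ge1$. For every sufficiently small $\delta>0$ there is $\eps=\eps(B,\delta)\in(0,\frac12]$ with the following property. If $1-\eps\le b\le B$, $\alpha\le\eps$ and $0\le\mu\le\delta\eps/2$, then exactly one flow satisfies
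\begin{equation}\label{class}
x_0\in I,\qquad M(x_0)=\mu,\qquad M\ge\delta\omega .
\end{equation}
If $\bl\ge1+\sqrt\delta$, the last condition in \eqref{class} follows from the first.
\end{theorem}

In the two lemmas below we assume $1-\eps\le b\le B$ and $\alpha\le\eps\le\frac12$. In particular, $L$ is bounded in terms of $B$.

\begin{lemma}\label{cone}
There are $\delta_0,C_0>0$, depending only on $B$, such that the following holds for $\delta\le\delta_0$ and $\eps\le\delta/C_0$. If $x_0\in I$, and either $M\ge\delta\omega$ or $\bl\ge1+\sqrt\delta$, then $\T(M,x_0)\ge\delta\omega$.
\end{lemma}

\begin{proof}
Put $P(x)=\int_0^x\rho$ and $Q(x)=\int_x^1\rho$. Differentiation shows that the solution of \eqref{lin} is
\[
N(x)=\alpha\,\frac{(1-x)P(x)-xQ(x)}{P(1)}+\int_0^1G(x,y)(b-\rho)(y)\,dy,
\]
where $G(x,y)=P(\min\{x,y\})\,Q(\max\{x,y\})/P(1)$. Since $1/L\le\rho\le L$, the first term is at least $-\alpha L^2\omega(x)$, and
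\[
L^{-3}\omega(x)\omega(y)\le G(x,y)\le L^3\omega(x).
\]
Take $\delta\le1$. On $(0,\frac12)$ we have $1-\rho=(\rho\widehat M)^{1/2}$, so either hypothesis gives $b-\rho\ge\sqrt{\delta\omega/L}-\eps$ there. Also $b-\rho\ge-\eps$ on $(\frac12,1-\eps)$, and $b-\rho\ge-L$ on $I$. Therefore
\[
N\ge\big(c_0\sqrt\delta-C_0\eps\big)\,\omega,
\]
with $c_0,C_0>0$ depending only on $B$. It suffices to take $\delta_0=\min\{1,c_0^2/4\}$.
\end{proof}

The second lemma is needed only for the assertion that $\rho_l$ determines $x_0$.

\begin{lemma}\label{uniq}
If $\eps$ is small in terms of $B$ and $\delta$, then at most one flow satisfies \eqref{class}.
\end{lemma}

\begin{proof}
The constants $c,C>0$ below depend only on $B$ and $\delta$.

\emph{Step 1.} For a flow satisfying \eqref{class}, put $r=1/R(M)$ and $W=\int_0^MR(s)\,ds$. Then $\delta\omega\le W\le C\omega$, and $1-r\le C\sqrt\eps$ on $I$. Since $E(1)-\alpha=M'(1)\le-\delta$ and $|E'|\le C$, we have $E\le-\delta/2$ on $I$ for small $\eps$. Hence $W'\le-c$ on $I$.

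Let $\chi$ be the indicator function of $(x_0,1)$. Then \eqref{sys} becomes $W'=E+g$ and $E'=r-b+h$, where
\[
g=-\alpha/r+\chi\,(r^{-2}-1)E,\qquad h=\chi\,(r^{-1}-r),\qquad |g|+|h|\le C\sqrt\eps .
\]
With $G_0(x,y)=\min\{x,y\}(1-\max\{x,y\})$, this gives
\begin{equation}\label{rep}
W=\int_0^1G_0\,(b-r)\,dy+S,\qquad S=\int_0^1(g\,\partial_yG_0-h\,G_0)\,dy .
\end{equation}
The kernel $k=G_0+|\partial_yG_0|$ satisfies $\int_0^1k\,dy\le3\omega(x)$ and $k\le2\omega(x)/\omega(y)$. In particular $|S|\le C\sqrt\eps\,\omega$. As $b\ge1-\eps$, we obtain
\begin{equation}\label{rep2}
\int_0^1G_0\,(1-r)\,dy\le(1+C\sqrt\eps)\,W .
\end{equation}

\emph{Step 2.} Take two such flows, with transition points $x_1\le x_2$. Let $\sigma\ge0$ be the least number with $W_1\le(1+\sigma)W_2$ and $W_2\le(1+\sigma)W_1$. The quotient $W/(1-r)^2=R(M)\,W/M$ increases with $M$, because $W/M$ is an average of $R$. Hence $1-r_1\le\sqrt{1+\sigma}\,(1-r_2)$, and the same holds with the indices exchanged. So
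\begin{equation}\label{half}
r_2-r_1\le\tfrac\sigma2(1-r_2),\qquad r_1-r_2\le\tfrac\sigma2(1-r_1).
\end{equation}
Since $W_1(x_1)=W_2(x_2)$, we also have
\[
c(x_2-x_1)\le W_1(x_1)-W_1(x_2)=W_2(x_2)-W_1(x_2)\le C\sigma(1-x_2).
\]
It follows that $\|\rho_1-\rho_2\|_{L^1}\le C\sigma$. Then $|E_1-E_2|\le C\sigma$, because $(E_1-E_2)'=\rho_1-\rho_2$ and $\int_0^1\rho_iE_i=\alpha$.

Outside $(x_1,x_2)$, these bounds and \eqref{half} give $|g_1-g_2|+|h_1-h_2|\le C\sqrt\eps\,\sigma$. On $(x_1,x_2)$ the same quantity is at most $C\sqrt\eps$. That interval has length at most $C\sigma(1-x_2)$, and on it $k\le4\omega(x)/(1-x_2)$. Altogether, $|S_1-S_2|\le C\sqrt\eps\,\sigma\omega$. Now \eqref{rep}--\eqref{half} yield
\[
W_1-W_2\le\frac\sigma2\int_0^1G_0\,(1-r_2)\,dy+C\sqrt\eps\,\sigma\omega\le\sigma\Big(\frac12+C\sqrt\eps\Big)W_2,
\]
and likewise with the indices exchanged. For small $\eps$, the minimality of $\sigma$ forces $\sigma=0$. So $M_1=M_2$, $x_1=x_2$ and $E_1=E_2$.
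\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Choose $\delta$ and then $\eps$ as in the two lemmas. Let $\Pi:\mathbb R\to I$ be the nearest-point projection. By Lemma \ref{cone}, the map
\[
(M,x_0)\longmapsto\big(\T(M,x_0),\ \Pi(x_0+M(x_0)-\mu)\big)
\]
sends the closed convex set $\{M\in C[0,1]:M\ge\delta\omega\}\times I$ into itself. By Lemma \ref{op} and Schauder's theorem it has a fixed point, and this is a flow. If $M(x_0)>\mu$, then $x_0=1$, where $M=0$. If $M(x_0)<\mu$, then $x_0=1-\eps$, where $M\ge\delta\eps/2\ge\mu$. Both cases are contradictory, so $M(x_0)=\mu$. Uniqueness is Lemma \ref{uniq}, and the last assertion follows from Lemmas \ref{op} and \ref{cone}.
\end{proof}

For $\mu=0$, \eqref{class} forces $x_0=1$, so the flow is supersonic. For $\mu>0$ it is a shock solution with $\rho_l=1/R(\mu)$. As $\mu$ runs through $(0,\delta\eps/2)$, the left state runs through $(1-\eta,1)$, where $1-\eta=1/R(\delta\eps/2)$. Finally, \eqref{class} gives
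\begin{equation}\label{loc}
0<1-x_0\le2\mu/\delta ,
\end{equation}
so infinitely many jump locations occur as $\mu\to0$.

\subsection{$C^1$ transonic solutions}\label{smooth}

\begin{theorem}\label{small}
Let $\bl>1$ and $\alpha>\bu+1$. Every flow with $0<x_0<1$ has $M(x_0)=0$. If $b$ is continuous, then $\rho\in C^1(0,1)$ and
\[
\rho'(x_0)=\tfrac14\Big(\alpha-\sqrt{\alpha^2-8(b(x_0)-1)}\Big).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{exist}, the function $v=(\rho E-\alpha)/(\rho-1)$ is defined and locally Lipschitz on $(0,1)\setminus\{x_0\}$. There we have
\begin{equation}\label{v}
\rho'=\frac{\rho^2v}{\rho+1},\qquad E-\alpha=(v-\alpha)\Big(1-\frac1\rho\Big).
\end{equation}

\emph{Step 1: there is no shock.} Put
\[
Z=E-\frac\alpha2\Big(1+\frac1\rho\Big)=\Big(v-\frac\alpha2\Big)\Big(1-\frac1\rho\Big).
\]
Almost everywhere on $\{v>\alpha/2\}$,
\[
(\rho+1)Z'=\frac{\alpha v}2-(\rho+1)(b-\rho)\ge\frac{\alpha^2-(\bu+1)^2}4>0 .
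\]
Thus on $(0,x_0)$ the function $Z$ increases wherever it is negative. Since $Z(0)\ge0$ by \eqref{signs}, we get $Z\ge0$ there. On $(x_0,1)$ it increases wherever it is positive. Since $Z(1)\le0$, we get $Z\le0$ there. In other words, $v\le\alpha/2$ on both sides. A shock would now give the contradiction
\[
E(x_0)\ge\frac\alpha2\Big(1+\frac1{\rho_l}\Big)>\alpha>\frac\alpha2\Big(1+\frac1{\rho_r}\Big)\ge E(x_0).
\]

\emph{Step 2: the slope at $x_0$.} By \eqref{v} and Step 1, $\rho'$ is bounded above. Since $\rho-1$ has the sign of $x-x_0$, this gives $|\rho-1|\le C|x-x_0|$. On either side of $x_0$, introduce the variable $s$ by $ds=\rho\,dx/(1-\rho^2)$. The last bound shows that $s\to+\infty$ as $x\to x_0$. Differentiating the second identity in \eqref{v} gives the Riccati equation
\[
\frac{dv}{ds}=v^2-\alpha v+(\rho+1)(b-\rho)=-(v_+-v)(v-v_-)+o(1)\qquad(s\to\infty),
\]
where $v_\pm=\frac12\big(\alpha\pm\sqrt{\alpha^2-8(b(x_0)-1)}\big)$. These numbers are real and distinct, because $\alpha^2>(\bu+1)^2\ge8(\bu-1)$. As $v_+-v\ge v_+-\alpha/2>0$, variation of constants gives $v\to v_-$. So $\rho'\to v_-/2$ from both sides of $x_0$.
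\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Parts 1 and 2 are Theorems \ref{sub} and \ref{sup}. Part 3 follows from Theorem \ref{large}, with $\delta\le(\bl-1)^2$, and from \eqref{loc}. Part 4 follows from Proposition \ref{exist} and Theorem \ref{small}.
\end{proof}

\section{The case of supersonic doping profile}\label{sec3}

In this section $0<b\le\bu\le1$. A flow with $M\equiv0$ has $\rho\equiv1$ and $E\equiv\alpha$, so it exists only when $b\equiv1$.

\subsection{Non-existence of solutions}

\begin{theorem}\label{non}
If a flow has $M\not\equiv0$, then $x_0>0$, $\tau\bu>1$ and $\bu\ge2\sqrt6-4$.
\end{theorem}

\begin{proof}
On $(x_0,1)$ we have $E'=\rho-b\ge0$, so $E(x_0)\le E(1)\le\alpha$. Suppose that $M$ vanishes on $[0,x_0]$. Then $x_0<1$, and $E(x_0)\ge\alpha$ by \eqref{signs}. So $E$ is constant on $[x_0,1]$, which gives $1\le\rho=b\le1$ there and hence $M\equiv0$. This is excluded. Therefore $x_0>0$, and $M$ has a positive maximum over $[0,x_0]$.

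If $M(x_0)>0$, then $M'(x_0^-)=\rho_lE(x_0)-\alpha<0$. So in every case the maximum is attained at some $y\in(0,x_0)$. Put $r=\rho(y)<1$. Then $E(y)=\alpha/r$, and $\rho\ge r$ on $(0,x_0)$. Hence
\begin{equation}\label{Ebound}
E(x)-\alpha\le\int_x^{x_0}(b-\rho)\le(\bu-r)(x_0-x)\qquad(0\le x\le x_0).
\end{equation}
Taking $x=y$ gives first $r<\bu$, and then $\alpha(1-r)/r\le\bu-r\le1-r$. Thus $\alpha\le r<\bu$, so $\tau\bu>1$.

Next, \eqref{Ebound} gives $M'\le\rho(E-\alpha)\le(\bu-r)(1-x)$ on $(0,x_0)$. Integrating over $(0,y)$, we find $(1-r)^2/r=M(y)\le(\bu-r)/2$. Therefore
\[
\bu\ge3r+\frac2r-4\ge2\sqrt6-4 .\qedhere
\]
\end{proof}

\subsection{Existence of supersonic and transonic solutions}

\begin{proof}[Proof of Theorem \ref{main2}]
Parts 1--3 are Theorem \ref{non}. For the rest, apply Theorem \ref{large} with $B=1$ and a fixed small $\delta$. The value $\mu=0$ gives a supersonic solution with $M'(0)\ge\delta$, which therefore satisfies \eqref{left}. This is Part 4. The values $0<\mu<\delta\eps/2$, together with \eqref{loc}, give Part 5.
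\end{proof}

\section{Concluding remarks}\label{sec4}

The restriction $x_0\ge1-\eps$ in Part 3 of Theorem \ref{main1} cannot be dropped. In that setting, let $0<\mu<\delta\eps/2$, and let $\Pi_0$ be the projection onto $[0,1-\eps]$. The map
\[
(M,x_0)\longmapsto\big(\T(M,x_0),\ \Pi_0(x_0+\mu-M(x_0))\big)
\]
has a fixed point in $C[0,1]\times[0,1-\eps]$, which is a flow by Proposition \ref{exist}. If $x_0=0$, then $M(x_0)=0<\mu$. If $x_0=1-\eps$, then $M(x_0)>\mu$ by Lemma \ref{cone}. In both cases the map would move $x_0$. Hence $0<x_0<1-\eps$ and $M(x_0)=\mu$. So every left state $\rho_l\in(1-\eta,1)$ also belongs to a second shock solution, with a different jump location.

The proof gives two further facts for subsonic doping. By Proposition \ref{exist}, a flow exists for every transition point and every relaxation time, not only for large or small $\tau$. By Theorem \ref{large} with $\mu=0$, the interior supersonic solution is unique when $\tau$ is large.

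The closing section of \cite{LMZZ} states an isentropic analogue of the two theorems without a separate proof. We have treated only the isothermal problem.

\end{document}
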